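\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{constr}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP}
\newcommand{\A}{\mathcal A}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\bt}{\bar\theta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Torus bundles and zigzags]{Torus bundles, zigzags and topological\\ invariants of complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
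In this paper we consider rational linear combinations of the Chern numbers of a compact complex $n$-fold and the multiplicities of zigzags in its double complex of forms. They include the Hodge, Bott--Chern and Aeppli numbers and the dimensions of all terms of the Fr\"olicher spectral sequence. We prove that for $n\geq 3$ such a combination is a homeomorphism or diffeomorphism invariant if and only if it is a combination of Betti numbers. In the oriented case one has to add the Pontryagin numbers. This answers a question of Stelzig and extends the solution of a problem of Hirzebruch to all these invariants.
\end{abstract}

\maketitle

\section{Introduction}

In his list of problems~\cite{Hi} (1954), Hirzebruch asked which linear combinations of Hodge and Chern numbers of smooth projective varieties are topological invariants. Kotschick~\cite{Ko} found the answer for Chern numbers, and Kotschick and Schreieder~\cite{KS} solved the whole problem. The invariant combinations are those of Betti numbers, together with Pontryagin numbers when the orientation is fixed.

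A compact complex manifold without a K\"ahler metric has many more numerical invariants, such as the Bott--Chern and Aeppli numbers and the ranks of the Fr\"olicher differentials. By a theorem proved by Khovanov and Qi~\cite{KQ} and by Stelzig~\cite{S1}, the double complex of forms is a direct sum of squares and zigzags. All the numbers just mentioned, as well as the Hodge and Betti numbers, are linear combinations of the multiplicities of zigzags.

Stelzig~\cite{S2} solved Hirzebruch's problem for the Hodge and Chern numbers of general compact complex manifolds, and organized the multiplicities of all zigzags into a graded ring. In~\cite[Question 2.12]{S3} he asked which linear combinations of these multiplicities and of Chern numbers are topological invariants in dimension at least three.

Several examples of non-invariance are known in low dimensions. Nakamura~\cite{Na} and Angella~\cite{An} computed the jumps of the Hodge and Bott--Chern numbers under deformations of the Iwasawa manifold. Tardini and Tomassini~\cite{TT} studied the Bott--Chern cohomology of deformations of $S^3\times S^3$, and LeBrun~\cite{Le} used branched covers of twistor spaces to vary Chern numbers on a fixed $6$-manifold. Products of such examples with K\"ahler manifolds contain only short zigzags. Bigalke and Rollenske~\cite{BR} obtained a non-zero Fr\"olicher differential $d_r$, that is, a zigzag of length $2r$, in dimension $4r-2$; see also Kasuya and Stelzig~\cite{KaS}. The question, however, involves zigzags of every length up to $2n-1$ in dimension $n$. One has to vary each of them independently without changing the smooth manifold.

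Our construction has an analogue in the paper of Buchstaber and Limonchenko~\cite{BL} on moment-angle manifolds, which builds on~\cite{Li}. They work in the Koszul algebra of a principal torus bundle. A staircase of relations produces an arbitrarily long chain of primitives in this algebra, and a multigrading removes the indeterminacy of the chain. In~\cite{BL} this gives strictly defined Massey products and long differentials in the Eilenberg--Moore spectral sequence. We build a similar chain for holomorphic torus bundles over products of two or three curves, where the chain becomes a zigzag. The steps of the chain are kept apart by auxiliary $1$-forms, like the counting variables of~\cite{BR}. Here these forms increase the genus of a curve and leave the dimension unchanged. A small deformation of one of the curves then breaks the chain.

We answer Stelzig's question in every dimension $n\geq3$. Our main result, Theorem~\ref{main}, says that \emph{a linear combination of zigzag multiplicities and Chern numbers is an oriented homeomorphism or diffeomorphism invariant exactly when it is a combination of Betti and Pontryagin numbers, and an unoriented one exactly when it is a combination of Betti numbers}. It follows from Theorem~\ref{span}: every zigzag of length at least two that avoids the corners can be isolated, up to symmetry and zigzags of length one, by a rational combination of differences of diffeomorphic manifolds. As an application, the only topological invariant obtained linearly from Bott--Chern and Aeppli numbers is the number of connected components, up to a factor (Corollary~\ref{BC}).

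In \S2 we set up the Koszul models. In \S3, following the method of~\cite{KS,S2}, we use products to reduce the problem to a few zigzags in each dimension. These are treated in \S4 and \S5 for $n\geq4$, and in \S6 for $n=3$. The main theorem is proved in \S7, and \S8 contains some open problems.

\section{Zigzags and torus bundles: definitions and constructions}

All double complexes are bounded and defined over $\C$. We write $d=\del+\db$, and $F^p$ denotes the sum of the components of first degree at least $p$. An \emph{$n$-fold} is a compact complex manifold $X$ of dimension $n$, and $\A(X)$ is its double complex of smooth forms.

\begin{definition}
A \emph{square} is a double complex with a basis $e,\del e,\db e,\del\db e$. A \emph{zigzag of length $m$} is a double complex with a basis $e_1,\ldots,e_m$ of distinct bidegrees, lying in two adjacent total degrees, such that consecutive vectors are joined alternately by $\del$ and $\db$ and all other matrix entries vanish. For $m=1$ it is called a \emph{dot}. For $m\geq2$ the basis vectors of lower total degree are called \emph{sources}, and the others \emph{targets}.
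\end{definition}

A zigzag is determined by its set of bidegrees, and we identify it with this set. Put $\sigma(p,q)=(q,p)$ and $\tau(p,q)=(n-p,n-q)$. An \emph{$E_1$-isomorphism} is a map of double complexes that is bijective on both $\del$- and $\db$-cohomology.

\begin{theorem}[\cite{S1}; see also~\cite{KQ,S2}]\label{structure}
Every double complex is a direct sum of squares and zigzags, with unique multiplicities. An $E_1$-isomorphism preserves the multiplicities of zigzags. For an $n$-fold $X$ the following statements hold.
\begin{itemize}
\item[(1)] The multiplicities of zigzags in $\A(X)$ are finite and invariant under $\sigma$ and $\tau$.
\item[(2)] A zigzag of $\A(X)$ containing a corner of $[0,n]^2$ is a dot. If $X$ is K\"ahler, all its zigzags are dots.
\item[(3)] For any compact complex manifold $Y$, the map $\A(X)\otimes\A(Y)\to\A(X\times Y)$ is an $E_1$-isomorphism.
\end{itemize}
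\end{theorem}

For $r\geq1$ let $S_r(p,q)$ be the zigzag with sources $(p+i,q+r-1-i)$ and targets $(p+i+1,q+r-1-i)$, where $0\leq i<r$. Let $O_r(p,q)$ be obtained from it by adding the target $(p,q+r)$. Up to $\sigma$, each zigzag of length $2r$ is some $S_r(p,q)$. Up to $\tau$, each zigzag of length $2r+1$ is some $O_r(p,q)$.

Denote by $\rho(X)$ and $\nu(X)$ the multiplicities of $S_{n-1}(0,0)$ and $O_{n-1}(0,0)$ in $\A=\A(X)$. Evaluating both sides on squares and zigzags, one gets
\begin{equation}\label{rhonu}
\begin{aligned}
\rho(X)&=\dim\,(d\A\cap\A^{n-1,0})/(dF^1\A\cap\A^{n-1,0}),\\
\nu(X)&=\dim\,\bigl(F^{n-1}H^{n-1}(X)\cap\bar F^{n-1}H^{n-1}(X)\bigr).
\end{aligned}
\end{equation}
Thus $\rho(X)$ is the rank of the Fr\"olicher differential $d_{n-1}$ on $E_{n-1}^{0,n-2}$.

The next construction is standard, see~\cite{Ho,Ta}.

\begin{constr}[Torus bundles]\label{bundle}
Let $T=\C/\Z[i]$. Let $B$ be a connected compact K\"ahler manifold with $H^2(B;\Z)$ torsion-free, and let $\gamma_1,\ldots,\gamma_\ell\in H^2(B;\Z[i])$, $\ell\geq1$, be classes with zero $(0,2)$-component. They determine a smooth principal $T^\ell$-bundle $X\to B$. Choose a connection $(\theta_1,\ldots,\theta_\ell)$ such that $d\theta_j$ is the harmonic representative of $\gamma_j$. Declare the $\theta_j$ and the $(1,0)$-forms of $B$ to be of type $(1,0)$. This almost complex structure is integrable, since $d\theta_j$ has no $(0,2)$-component. The oriented smooth manifold $X$ depends only on the oriented smooth manifold $B$ and the classes $\gamma_j$.

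Let $W$ be the span of the $\theta_j$ and $\bt_j$. The \emph{Koszul algebra} of $X$ is the double complex
$$
R=H^*(B;\C)\otimes\Lambda W,\qquad d\theta_j=\gamma_j,\quad d\bt_j=\bar\gamma_j,\quad dH^*(B;\C)=0,
$$
bigraded by means of the Hodge decomposition. For $w\in\{\theta_j,\bt_j\}$ we denote by $\iota_w$ the contraction of $\Lambda W$ with the dual basis vector.
\end{constr}

The $T^\ell$-invariant forms on $X$ constitute the double complex $\A(B)\otimes\Lambda W$. Its differentials are $\del+\delta'$ and $\db+\delta''$, where $\del,\db$ act on the first factor and $\delta',\delta''$ lower the exterior degree in $W$ by one. Its inclusion into $\A(X)$ is an $E_1$-isomorphism. Indeed, the compact complex group $T^\ell$ acts holomorphically, hence trivially, on Dolbeault cohomology, and one can average over it.

K\"ahler manifolds need not be formal in the bigraded sense~\cite{PSZ}, so the comparison of $\A(X)$ with $R$ requires an argument. We need two cases.

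\begin{lemma}\label{surface}
If $\dim B=2$, then $\A(X)$ and $R$ have the same multiplicities of zigzags.
\end{lemma}
\begin{proof}
Let $G=\del^*\db^*\A^{2,2}(B)$. By Hodge theory, $\del\db$ maps $G$ isomorphically onto the space of exact $4$-forms. Hence $Q=G\oplus\del G\oplus\db G\oplus\del\db G$ is a sum of squares. Since $G$ is orthogonal to the harmonic forms, the product of an element of $G$ with a harmonic $2$-form is exact. So $Q\otimes\Lambda W$ is a double subcomplex of $\A(B)\otimes\Lambda W$. Filtering by the exterior degree, we see that the projection onto $M=(\A(B)/Q)\otimes\Lambda W$ is an $E_1$-isomorphism.

Identify $H^*(B)$ with the harmonic forms. For $s\in H^1(B)\otimes\Lambda W$ the $\del\db$-lemma gives
$$
\delta's=h'+\del\db\alpha',\qquad \delta''s=h''+\del\db\alpha'',
$$
where $h',h''$ have harmonic coefficients and $\alpha',\alpha''\in\A^1(B)\otimes\Lambda W$. We choose $\alpha',\alpha''$ linearly in $s$ and compatibly with the bigrading. Put $\varphi(s)=s-\db\alpha'+\del\alpha''$, and let $\varphi$ be the inclusion on $H^i(B)\otimes\Lambda W$ for $i\neq1$.

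The operators $\delta',\delta''$ send $\db\alpha'$ and $\del\alpha''$ to elements whose coefficients are exact $4$-forms, and these vanish in $M$. Hence the two differentials of $\varphi(s)$ are $h'$ and $h''$. On the other summands $\varphi$ commutes with the differentials because the forms $d\theta_j$ are harmonic and $(\A(B)/Q)^4=H^4(B)$. So $\varphi\colon R\to M$ is a map of double complexes. On the graded pieces of the filtration by exterior degree it is induced by $H^*(B)\to\A(B)/Q$. Therefore it is an $E_1$-isomorphism.
\end{proof}

\begin{lemma}\label{threefold}
Let $\dim B=3$, so that $n=\ell+3$. Put
$$
P=H^1(B)\otimes\Lambda^\ell W,\qquad\Omega=H^{3,0}(B)\otimes\Lambda^{\ell-1}W^{1,0}.
$$
\begin{itemize}
\item[(1)] $\rho(X)\neq0$ if and only if some $\omega\in\Omega$ lies in $dP$ but not in $dF^1P$.
\item[(2)] $\nu(X)\neq0$ if and only if there are $\omega,\omega'\in\Omega$ with $\omega-\bar\omega'\in dP$ and $\omega\notin dP$.
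\end{itemize}
\end{lemma}
\begin{proof}
By the $\del\db$-lemma, the maps of bigraded algebras $\A(B)\leftarrow\ker\del\to H^*(B)$ are bijective on $\db$-cohomology, cf.~\cite{DGMS}. This remains true after adjoining $\Lambda W$. So the Fr\"olicher spectral sequence and the total cohomology of $X$ are identified with those of $R$. Elements of $\Omega\oplus\bar\Omega$ are closed forms on $X$ lying in $\ker\del\otimes\Lambda W$. Such a form is therefore exact on $X$ if and only if it is exact in $R$. Since $d$ raises the degree in $H^*(B)$ by two, this means that it lies in $dP$.

Let $\Theta=\theta_1\cdots\theta_\ell$. We have $R^{n-1,0}=\Omega\oplus H^{2,0}(B)\Theta$. In an exact element of $R^{n-1}$ the coefficient of $\Theta$ lies in the span of the $\bar\gamma_j$, which meets $H^{2,0}(B)$ trivially. Formula~\eqref{rhonu}, applied to $R$, now gives~(1).

For (2) it remains to show that closed $(n-1,0)$-forms $\omega,\omega'$ on $X$ with $\omega-\bar\omega'=ds$ lie in $\Omega$. They are invariant, being holomorphic, and we may assume that $s$ is invariant. The component of $s$ in $\A^0(B)\otimes\Lambda^{\ell+1}W$ has constant coefficients, because $ds$ has no component of exterior degree $\ell+1$. Hence the coefficient of $\Theta$ in $\omega$ is a closed $(2,0)$-form cohomologous to a combination of the $\bar\gamma_j$. It is therefore zero. The remaining coefficients of $\omega$ are then closed $(3,0)$-forms, so $\omega\in\Omega$. The same argument applies to $\omega'$.
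\end{proof}

\begin{constr}[Curves and their tilts]\label{curves}
Let $L$ be the product principal polarization of $T^g$, and let $C\subset T^g$ be a smooth complete intersection of $g-1$ divisors in $|3L|$. The coordinate forms give holomorphic classes $z_1,\ldots,z_g\in H^1(C;\Z[i])$, which we call \emph{coordinate classes}. They satisfy
\begin{equation}\label{orth}
z_az_b=0,\qquad z_a\bar z_b=\delta_{ab}\,v,\qquad 0\neq v\in H^2(C).
\end{equation}
When we speak of coefficients, we complete them to a basis of $H^{1,0}(C)$ satisfying~\eqref{orth} and add the conjugate basis.

For two indices $a\neq a'$ and real $t$, replace $z_a,z_{a'}$ by
$$
\tilde z_a=z_a\cosh t-\bar z_{a'}\sinh t,\qquad \tilde z_{a'}=z_{a'}\cosh t-\bar z_a\sinh t
$$
in the basis of $(1,0)$-forms of $T^g$. This transformation is symplectic, so we obtain a family of principally polarized abelian varieties. The sections of $3L$ extend to nearby members, and so does the curve $C$. For small $t\neq0$ we get a new complex structure on the same oriented surface $C$. For this structure $\tilde z_a,\tilde z_{a'}$ and the other coordinate classes are holomorphic and satisfy~\eqref{orth}, while
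$$
z_a=\tilde z_a\cosh t+\bar{\tilde z}_{a'}\sinh t
$$
has non-zero components of both types. We say that $z_a$ has been \emph{tilted}. We always take $g$ so large that $z_{a'}$ is not used elsewhere. Using disjoint pairs of indices, one can tilt several classes at once.
\end{constr}

\section{The module of zigzags and its generators}

\begin{definition}
A zigzag is \emph{admissible in dimension $n$} if it is not a dot, lies in $[0,n]^2$ and contains no corner. Let $N_n$ be the rational vector space whose basis is the set of orbits of admissible zigzags under $\sigma$ and $\tau$. We denote a zigzag and its orbit by the same symbol. For a double complex $K$ with finitely many zigzags, each of them admissible or a dot, let $[K]\in N_n$ be the sum of the admissible ones, counted with multiplicity. Put $[X]=[\A(X)]$.

Let $I_n\subset N_n$ be the span of the differences $[X]-[X']$, where $X$ and $X'$ are $n$-folds related by an orientation-preserving diffeomorphism.
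\end{definition}

By Theorem~\ref{structure}(1), the class $[X]$ determines the multiplicities of all zigzags other than dots. Our aim is to show that $I_n=N_n$ for $n\geq3$.

Put $k=n-r$. The positions $(p,q)$ of the zigzags $S_r(p,q)$ in $[0,n]^2$ fill the rectangle $[0,k]\times[0,k+1]$, and those of the $O_r(p,q)$ fill $[0,k]^2$. In both cases the upper left and lower right corners of the rectangle are not admissible. The only other non-admissible zigzags are $S_1(0,0)$, $S_1(k,k+1)$ and $O_1(0,0)$. The identifications in $N_n$ are
\begin{equation}\label{ident}
S_r(p,q)=S_r(k-p,k+1-q),\qquad O_r(p,q)=O_r(q,p).
\end{equation}

\begin{lemma}\label{gener}
Let $n\geq4$ and suppose that $I_m=N_m$ for $3\leq m<n$. Then the following relations between admissible zigzags hold modulo $I_n$.
\begin{itemize}
\item[(1)] If $n\geq5$ and $r\leq n-3$, then $S_r(p,q)\equiv0$ and $O_r(p,q)\equiv0$.
\item[(2)] If $n=4$, then $S_1(p,q)\equiv(-1)^qS_1(1,2)$. Moreover, $O_1(p,q)\equiv0$ for $p+q$ odd and $O_1(p,q)\equiv\pm O_1(2,2)$ for $p+q$ even.
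\item[(3)] $S_{n-2}(p,q)\equiv\pm S_{n-2}(1,1)$. Moreover, $O_{n-2}(p,q)\equiv0$ for $p\neq q$ and $O_{n-2}(p,p)\equiv\pm O_{n-2}(1,1)$.
\end{itemize}
The remaining basis elements of $N_n$ are $S_{n-1}(0,1)$, $O_{n-1}(1,1)$, $S_{n-1}(0,0)$ and $O_{n-1}(0,0)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{structure}, multiplication by a K\"ahler manifold $Y$ replaces a zigzag by the sum of its translates, the translate by $(i,j)$ being taken $h^{i,j}(Y)$ times. This operation sends $I_m$ to $I_{m+\dim Y}$. Apply it to $\CP^1$ and to the formal differences $T-\CP^1$ and $(\CP^1)^2-\CP^2$. For $Z=S_r$ or $Z=O_r$ we obtain
\begin{equation}\label{diag}
Z(p,q)\equiv-Z(p+1,q+1),\qquad Z(p+1,q)\equiv-Z(p,q+1)
\end{equation}
whenever $Z(p,q)$ is admissible in dimension $n-1$, and
\begin{equation}\label{inner}
Z(p+1,q+1)\equiv0
\end{equation}
whenever $n\geq5$ and $Z(p,q)$ is admissible in dimension $n-2$. Relations~\eqref{diag} join the ends of the two diagonals of a unit cell of the rectangle of positions. They are available for every cell that contains no non-admissible corner.

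Let $k\geq3$. Every admissible boundary point is joined to an interior point by an available diagonal. Any two interior points with the same parity of $p+q$ are joined by a chain of such diagonals. For $S_r$ the identification~\eqref{ident} exchanges the two parities, and for $k=3$ it preserves the parity of $q$. For $O_r$ we have $O_r(2,1)\equiv-O_r(1,2)=-O_r(2,1)$, so all positions with $p+q$ odd give zero. This proves (2). For (1), apply also~\eqref{inner} to $S_r(0,1)$ and $O_r(1,1)$.

Let $k=2$. For $S_r$, the admissible points with $p+q$ even are $(1,1)$, $(0,0)$, $(0,2)$, $(2,2)$ and $(1,3)$. The first is joined to the next three, and $(2,2)$ is joined to $(1,3)$. The other points are reduced to these by~\eqref{ident}. For $O_r$, the cells with lower left corners $(0,0)$ and $(1,1)$ are available, and together with~\eqref{ident} they give the stated relations. Finally, $k=1$ gives the four listed orbits, and $k=0$ gives none.
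\end{proof}

\section{Staircases and bundles over products of two curves}

In this section $n=\ell+2$. Put $\eps(\theta_j)=1$ and $\eps(\bt_j)=0$.

\begin{definition}
A \emph{labelled graph} is a finite bipartite graph $\Gamma$, whose two kinds of vertices are denoted by the letters $a$ and $b$, with a number $\eps(c)\in\{0,1\}$ for each vertex $c$ and a label $w_e\in\{\theta_1,\bt_1,\ldots,\theta_\ell,\bt_\ell\}$ for each edge $e=ab$. We require that
\begin{equation}\label{edge}
\eps(a)+\eps(b)-\eps(w_e)\in\{0,1\}.
\end{equation}
We call $e$ a \emph{$\del$-edge} if this number is $1$, and a \emph{$\db$-edge} if it is $0$. Two labelled graphs differ by a \emph{flip} if they differ only in the value of $\eps$ at one vertex.
\end{definition}

\begin{constr}
Give a vertex $a$ the bidegree $(1-\eps(a),\eps(a))$ and a vertex $b$ the bidegree $(1+\eps(b),2-\eps(b))$. Let $K(\Gamma)$ be the tensor product of the span of the vertices with $\Lambda W$, and put
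$$
d(a\otimes w)=\sum_{e=ab}b\otimes\iota_{w_e}w,\qquad d(b\otimes w)=0.
$$
This is a double complex, in which the $\del$-edges contribute to $\del$ and the $\db$-edges to $\db$.
\end{constr}

\begin{theorem}\label{flip}
The zigzags of $K(\Gamma)$ are admissible or dots. If $\Gamma$ and $\Gamma'$ differ by a flip, then $[K(\Gamma)]-[K(\Gamma')]\in I_n$.
\end{theorem}
\begin{proof}
Take the disjoint union of $m$ copies of $\Gamma$, and two curves $C_1,C_2$ as in Construction~\ref{curves}. Assign distinct coordinate classes $z_a$ of $C_1$ to the vertices $a$, and distinct coordinate classes $z_b$ of $C_2$ to the vertices $b$. Put $f_c=z_c$ if $\eps(c)=1$ and $f_c=\bar z_c$ otherwise. On $B=C_1\times C_2$ consider the classes
\begin{equation}\label{gammagraph}
\gamma_j=\sum_{w_{ab}=\theta_j}f_af_b+\sum_{w_{ab}=\bt_j}\bar f_a\bar f_b .
\end{equation}
By~\eqref{edge} they have no $(0,2)$-component, so they define an $n$-fold $X_m$. By Lemma~\ref{surface} we may compute its zigzags in $R$. Write $R=R^{\rm ev}\oplus R^{\rm odd}$ according to the parity of the degree in $H^*(B)$.

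The rank of $d$ on $R^{\rm ev}$ is at most $2\dim\Lambda W$, since $H^0(B)$ and $H^4(B)$ are one-dimensional. Each zigzag other than a dot contributes to this rank. So $[R^{\rm ev}]$ belongs to a finite subset of $N_n$ that depends only on $\ell$.

Let $v_i\in H^2(C_i)$ be the classes from~\eqref{orth}. For each copy of $\Gamma$ consider
$$
K=\langle\bar f_a,\,v_1f_b\rangle\otimes\Lambda W,\qquad K^\vee=\langle\bar f_b,\,f_av_2\rangle\otimes\Lambda W.
$$
By~\eqref{orth}, $R^{\rm odd}$ is the direct sum of these subcomplexes, their conjugates, and dots. Moreover, $K\cong K(\Gamma)$. The product with values in $H^4(B)\otimes\Lambda^{2\ell}W$, a line containing no non-zero exact element, makes $K^\vee$ dual to $K$. Thus the zigzags of $K^\vee$ are the images of those of $K$ under $\tau$. This proves the first statement and shows that $[R^{\rm odd}]=4m[K(\Gamma)]$.

Define $X'_m$ from $\Gamma'$ in the same way, using the same curves. Now tilt $z_c$ for all $m$ copies $c$ of the flipped vertex. Condition~\eqref{edge} holds for both values of $\eps(c)$. Hence the classes~\eqref{gammagraph} of both graphs still have no $(0,2)$-component. We obtain new complex structures $Y_m$ and $Y'_m$ on the oriented manifolds $X_m$ and $X'_m$.

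We claim that the complexes $R^{\rm odd}$ of $Y_m$ and $Y'_m$ are isomorphic. The two values of $f_c$ are now
$$
\tilde z_c\cosh t+\bar{\tilde z}_{c'}\sinh t\qquad\text{and}\qquad
\tilde z_{c'}\sinh t+\bar{\tilde z}_c\cosh t .
$$
Consider the real, type-preserving automorphism of $H^1$ of the curve that sends $\tilde z_c\mapsto\tilde z_{c'}\tanh t$ and $\tilde z_{c'}\mapsto\tilde z_c\coth t$ for all copies $c$, and fixes the other basis classes. It takes the first value to the second, and so it takes the tensors $\gamma_j,\bar\gamma_j$ of one manifold to those of the other. Identify each summand $H^1(C_i)$ of $H^1(B)$ with its dual by the cup product. The differential of $R^{\rm odd}$ is then given by these tensors, viewed as maps $H^1(C_1)^*\to H^1(C_2)$ and $H^1(C_2)^*\to H^1(C_1)$. This proves the claim.

It follows that $I_n$ contains
$$
([X_m]-[Y_m])-([X'_m]-[Y'_m])=4m\bigl([K(\Gamma)]-[K(\Gamma')]\bigr)+e_m,
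$$
where $e_m$ is a signed sum of four classes $[R^{\rm ev}]$. As $e_m$ takes only finitely many values, there are $m\neq m'$ with $e_m=e_{m'}$. Subtracting the two elements finishes the proof.
\end{proof}

\begin{exam}\label{star}
Let $\Gamma$ have one vertex $a$, with $\eps(a)=1$, joined to two vertices $b,b'$. An edge labelled $\theta_j$ can be changed from a $\del$-edge to a $\db$-edge by flipping its leaf. An edge labelled $\bt_j$ is a $\del$-edge.

For a monomial $w\in\Lambda W$, let $(p,q)$ be the bidegree of $a\otimes w$, and consider the edges whose labels divide $w$. If there are any, then $a\otimes w$ is the only source of a zigzag summand of $K(\Gamma)$. Its class is $S_1(p,q)$ if all these edges are $\del$-edges, $S_1(q,p)$ if all are $\db$-edges, and $O_1(p,q)$ otherwise. The remaining summands are dots.
\end{exam}

\begin{constr}[Staircases]\label{stair}
Let $m\in\{\ell-1,\ell\}$, $m\geq1$. Denote by $\Gamma_{2m+3}$ the path with vertices
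$$
a_0,\ b_1,\ a_1,\ \ldots,\ b_m,\ a_m,\ b_{m+1},\ a_{m+1}.
$$
For $1\leq j\leq m$ label $a_{j-1}b_j$ by $\bt_j$ and $a_jb_j$ by $\theta_j$. Label both edges at $b_{m+1}$ by $\theta_\ell$. Put $\eps(a_j)=1$ and $\eps(b_j)=0$ for $j\leq m$, and put $\eps(b_{m+1})=1$, $\eps(a_{m+1})=0$. Let $\Gamma_{2m+2}$ be obtained by deleting $a_{m+1}$.

The path $\Gamma_s$ has $s$ vertices, and its edges are alternately $\del$-edges and $\db$-edges. Its last vertex can be flipped. In the resulting path $\Gamma'_s$ the last two edges are of the same kind.
\end{constr}

\begin{propos}\label{long}
Modulo zigzags of length less than $s$, one has
$$
[K(\Gamma_s)]-[K(\Gamma'_s)]=
\begin{cases}
2S_{n-2}(1,1),& s=2n-4,\ n\geq4;\\
O_{n-2}(1,1)+O_{n-2}(1,2),& s=2n-3,\ n\geq4;\\
S_{n-1}(0,1),& s=2n-2,\ n\geq3;\\
O_{n-1}(1,1),& s=2n-1,\ n\geq3.
\end{cases}
$$
The orbit $S_{n-1}(0,0)$ does not occur in any $[K(\Gamma)]$.
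\end{propos}
\begin{proof}
Join two vectors of the monomial basis of $K(\Gamma_s)$ if one occurs in the differential of the other. The resulting graph maps locally injectively to $\Gamma_s$, so each of its components is a copy of a subpath. The complex is the direct sum of the spans of the components. The graph is the same for $\Gamma'_s$. A zigzag of length $s$ can come only from a component covering the whole path. For $\Gamma_s$ such a component is a zigzag. For $\Gamma'_s$ it has two vectors of the same bidegree, so it splits into shorter zigzags.

At the $j$th step, $j\leq m$, one passes from $a_{j-1}$ to $a_j$ by replacing $\bt_j$ with $\theta_j$. The last step requires the factor $\theta_\ell$. Hence the component of $a_0\otimes w$ covers the path exactly in the following cases.

If $m=\ell$, then $w=\bt_1\cdots\bt_\ell$. The first source has bidegree $(0,n-1)$, and the zigzag is $S_{n-1}(0,1)$ for even $s$ and $\tau O_{n-1}(1,1)$ for odd $s$.

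If $m=\ell-1$, then $w=\bt_1\cdots\bt_{\ell-1}\theta_\ell$ or $w=\bt_1\cdots\bt_\ell\theta_\ell$. The first sources have bidegrees $(1,n-2)$ and $(1,n-1)$. For even $s$ the zigzags are $S_{n-2}(1,1)$ and $S_{n-2}(1,2)$, which lie in the same orbit. For odd $s$ they are $\tau O_{n-2}(1,2)$ and $\tau O_{n-2}(1,1)$.

Finally, all targets in $K(\Gamma)$ have $p,q\geq1$ and all sources have $p,q\leq n-1$. Each zigzag in the orbit of $S_{n-1}(0,0)$ violates one of these conditions.
\end{proof}

\section{Holomorphic forms and bundles over products of three curves}

To reach the two orbits counted by $\rho$ and $\nu$, we let the staircase end in a holomorphic form. In this section $n=\ell+3\geq4$.

\begin{constr}
Let $B=C_1\times C_2\times C_3$. Take distinct coordinate classes $x_0,\ldots,x_\ell,x_*$ on $C_1$, distinct coordinate classes $y_0,\ldots,y_\ell,u$ on $C_2$, and a coordinate class $z$ on $C_3$. For $\eta\in\{0,1\}$ put
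\begin{align*}
\gamma_j&=x_j\bar y_j-\bar x_{j-1}y_j\qquad(1\leq j<\ell),\\
\gamma_\ell&=x_\ell\bar y_\ell-\bar x_{\ell-1}y_\ell+x_\ell(\bar x_\ell+u)+x_*z+\eta\,(x_\ell+\bar x_0)y_0 .
\end{align*}
These classes have no $(0,2)$-component, and this remains true when $z$ is tilted. Denote the corresponding $n$-folds by $X_\eta$ before the tilt and by $Y_\eta$ after it. Then $[X_\eta]-[Y_\eta]\in I_n$.
\end{constr}

\begin{propos}\label{edgeprop}
One has $\rho(Y_\eta)=\nu(Y_\eta)=0$ for $\eta=0,1$, and
$$
\rho(X_0)\neq0,\qquad\nu(X_0)=0,\qquad\nu(X_1)\neq0 .
$$
\end{propos}
\begin{proof}
We use Lemma~\ref{threefold} and its notation. Let $v_1=x_j\bar x_j$, $v_2=y_j\bar y_j$, and
$$
\Theta_j=\theta_1\cdots\theta_j\bt_{j+1}\cdots\bt_\ell,\qquad
\Theta'_j=\theta_1\cdots\theta_{j-1}\bt_{j+1}\cdots\bt_\ell .
$$

\emph{Step 1: the form of a primitive.} Let $s=s_1+s_2+s_3\in P$, where $s_i\in H^1(C_i)\otimes\Lambda^\ell W$, and suppose that $ds\in\Omega\oplus\bar\Omega$. Then all coefficients of $ds$ lie in $H^1(C_1)\otimes H^1(C_2)\otimes H^1(C_3)$. Among the classes $\gamma_i,\bar\gamma_i$, the $(1,1)$-monomial $\bar x_{j-1}y_j$ occurs only in $\gamma_j$, and its conjugate only in $\bar\gamma_j$. Their products with $H^1(C_3)$ cannot occur in $ds$. So all contractions of $s_3$ vanish, and $s_3=0$. Consequently
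\begin{equation}\label{ds}
ds=-x_*z\,\iota_{\theta_\ell}s_2-\bar x_*\bar z\,\iota_{\bt_\ell}s_2 .
\end{equation}
If $z$ is tilted, then $x_*z$ has a non-zero $(1,1)$-component, and both terms must vanish. This proves the statement about $Y_\eta$. If $z$ is not tilted, we get
\begin{equation}\label{s2}
s_2=f\,\Theta_\ell+\bar g\,\Theta_0+s_2',\qquad f,g\in H^{1,0}(C_2),
\end{equation}
where $s_2'$ involves neither $\theta_\ell$ nor $\bt_\ell$. From now on $z$ is not tilted.

\emph{Step 2: the staircase.} Put
$$
\zeta=u\,\Theta_\ell+\sum_{j=0}^{\ell}\bar x_j\Theta_j,\qquad \omega=(-1)^\ell x_*zu\,\Theta'_\ell\in\Omega .
$$
For $\eta=0$ we have $d\zeta=\omega$. Indeed, by~\eqref{orth} the only other terms of $d\zeta$ are multiples of $v_1\bar y_j\Theta'_j$ and $v_1u\Theta'_\ell$. The former come from $\bar x_{j-1}\Theta_{j-1}$ and $\bar x_j\Theta_j$ with opposite signs. The latter cancel because $(\bar x_\ell+u)x_\ell(\bar x_\ell+u)=0$.

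For $\eta=1$ we have $d(\zeta+\bar\zeta)=\omega+\bar\omega$. Indeed, the additional term of $\gamma_\ell$ contributes
$$
\pm(\bar x_\ell+u+x_0)(x_\ell+\bar x_0)y_0\,\Theta'_\ell=0,
$$
and the contribution of the additional term of $\bar\gamma_\ell$ is the conjugate one.

\emph{Step 3: the staircase is forced.} Let $s\in P$ satisfy $ds=\omega$. By~\eqref{ds} we have $f=u$ and $g=0$ in~\eqref{s2}. Let $c_j$ be the coefficient of $\bar x_j\Theta_j$ in $s$. The vanishing of the coefficient of $v_1u\Theta'_\ell$ in $ds$ gives $c_\ell=1$. That of $v_1\bar y_j\Theta'_j$ gives $c_{j-1}=c_j$ for $1\leq j\leq\ell$. Hence $c_0=1$. As $\bar x_0\Theta_0$ has type $(0,n-2)$, we get $s\notin F^1P$. Thus $\rho(X_0)\neq0$.

Suppose that $\eta=1$, and let $c$ be the coefficient of $x_\ell\Theta_0$ in $s$. The coefficient of $v_1\bar u\,\bt_1\cdots\bt_{\ell-1}$ in $ds$ gives $c=0$, while that of $v_1\bar y_0\bt_1\cdots\bt_{\ell-1}$ gives $c=c_0=1$. So $\omega\notin dP$. Since $\omega+\bar\omega\in dP$, we get $\nu(X_1)\neq0$.

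\emph{Step 4: $\nu(X_0)=0$.} Let $\eta=0$ and let $s$ be as in Step~1. The summand $x_\ell\bar x_\ell$ of $\gamma_\ell$ contributes $\pm v_1f\Theta'_\ell$ to $ds$. This can be cancelled only by $ds_1$. Hence $f$ is a combination of $u,y_1,\ldots,y_\ell$.

For $1\leq j\leq\ell$ consider the coefficient of $x_jv_2\,\iota_{\theta_j}\Theta_\ell$ in $ds$. It receives a contribution from $y_j\Theta_\ell$ and from just one other monomial. The latter is $y_{j+1}\bt_{j+1}\,\iota_{\theta_j}\Theta_\ell$ if $j<\ell$, and $\bar u\,\Theta_\ell$ if $j=\ell$. By~\eqref{s2} it does not occur in $s$. So $y_j$ does not occur in $f$.

Thus $f\in\C u$, and the component of $ds$ in $\Omega$ is a multiple of $\omega=d\zeta$. By Lemma~\ref{threefold}(2), $\nu(X_0)=0$.
\end{proof}

\section{Complex threefolds}

In this section we establish the base of the induction. Besides Theorem~\ref{flip}, we use complex structures on four classical $6$-manifolds; compare~\cite{An,Bl,Le,Na,TT}.

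\begin{propos}\label{three}
$I_3=N_3$.
\end{propos}
\begin{proof}
The conjugate of a threefold $X$ has the opposite orientation and the same class $[X]$. So in this proof we may disregard orientations. The space $N_3$ has twelve basis elements. Six of them lie in total degrees $2,3,4$:
\begin{equation}\label{first}
S_1(1,1),\quad S_1(0,2),\quad O_1(1,1),\quad O_1(1,2),\quad S_2(0,1),\quad O_2(1,1).
\end{equation}
The other six have representatives with sources in total degree $1$:
\begin{equation}\label{second}
\tau O_1(2,2),\quad S_1(0,1),\quad S_1(1,0),\quad O_1(0,1),\quad O_2(0,0),\quad S_2(0,0).
\end{equation}
All congruences below are modulo $I_3$.

\emph{Step 1: flips.} Put $e=S_1(1,1)=S_1(1,2)$ and $e'=S_1(0,2)=S_1(2,1)$. Apply Theorem~\ref{flip} to Example~\ref{star} with $\ell=1$. For the labels $(\theta_1,\theta_1)$ and $(\theta_1,\bt_1)$ we get, respectively,
$$
2e\equiv O_1(1,1)+O_1(1,2)\equiv e+e',\qquad 2e+e'\equiv e+O_1(1,2)+e'.
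$$
Hence the first four elements of~\eqref{first} are congruent to each other.

\emph{Step 2: the manifold $S^3\times S^3$.} Take $B=\CP^1\times\CP^1$ with the standard generators $h_1,h_2$ of $H^2(B;\Z)$. Let $\ell=1$ and $\gamma=h_1+\lambda h_2$, where $\lambda=i$ or $\lambda=1+i$. Both total spaces are diffeomorphic to $S^3\times S^3$. Apart from two dots, $R$ is the sum of $W\to H^2(B)$, its dual, and the complex
$$
\C\theta\bt\to H^2(B)\otimes W\to H^4(B).
$$
The zigzags of the first two summands do not depend on $\lambda$. We have $\gamma^2\neq0$ and $\gamma\bar\gamma=(\lambda+\bar\lambda)h_1h_2$. For $\lambda=1+i$ the third summand is a square and two dots. For $\lambda=i$ it is the sum of the zigzags with bases $\{\gamma\bt,\theta\bt,\bar\gamma\theta\}$ and $\{\gamma\theta,h_1h_2,\bar\gamma\bt\}$. Thus $2O_1(1,1)\in I_3$.

So the first four elements of~\eqref{first} lie in $I_3$. For $\ell=1$ the admissible zigzags of any $K(\Gamma)$ lie in total degrees $2,3,4$. Hence Theorem~\ref{flip} and Proposition~\ref{long}, with $s=4$ and then $s=5$, give the last two elements. From now on we need to count only zigzags with sources in total degree $1$.

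\emph{Step 3: the manifold $S^2\times(S^1)^4$.} Consider the twistor fibration of a flat real $4$-torus over $\CP^1$. For $k=0,1,2$ let $\pi\colon Z_k\to\CP^1$ be its pullback along a map $\CP^1\to\CP^1$ of degree $k$. These threefolds are diffeomorphic to each other, and $Z_0$ is K\"ahler.

Let $k\geq1$. Through each point of $Z_k$ there passes a section with normal bundle $\mathcal O(k)^{\oplus2}$. So $Z_k$ has no non-zero holomorphic forms of positive degree. This excludes the dots in total degree $1$ and the last four orbits in~\eqref{second}, each of which has a representative with a target at $(2,0)$. Therefore $\tau O_1(2,2)$ has multiplicity $b_1=4$. Since $R^1\pi_*\mathcal O=\mathcal O(k)^{\oplus2}$, we have $h^{0,1}=2k+2$, and $S_1(0,1)$ has multiplicity $h^{0,1}-4=2k-2$. Comparing $Z_1$ with $Z_0$, and $Z_2$ with $Z_1$, we get the first two elements of~\eqref{second}.

\emph{Step 4: the Iwasawa manifold.} Let $x,y$ be the coordinate forms on $B=T^2$, and take $\ell=1$, $\gamma=xy$. Give $B$ the complex structure with $(1,0)$-forms $x,y'$, where
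$$
y=c_1y'+c_2\bar y'+c_3\bar x,\qquad |c_1|\neq|c_2|.
$$
Then $\gamma=c_1xy'+c_2x\bar y'+c_3x\bar x$, and we obtain complex structures on one smooth manifold. The zigzags of $R$ with sources in degree $1$ are those of the summand $W\to H^2(B)$. For $(c_1,c_2,c_3)$ equal to $(0,1,0)$, $(1,0,0)$, $(2,1,0)$ and $(1,0,1)$, its class is
$$
2S_1(0,1),\qquad 2S_1(1,0),\qquad 2O_1(0,1),\qquad O_2(0,0),
$$
respectively. This gives the next three elements of~\eqref{second}.

\emph{Step 5: the Nakamura manifold.} It remains to find two diffeomorphic threefolds with different values of $\rho$. Let $X$ be a compact quotient of the complex Lie group $\C\ltimes\C^2$ whose invariant holomorphic forms $x,e_+,e_-$ satisfy $dx=0$ and $de_\pm=\pm xe_\pm$, see~\cite{Na}. Averaging over $X$ is a retraction onto the invariant forms. It commutes with $d$ and preserves types for every invariant complex structure, cf.~\cite{Be}.

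For the standard structure, an exact $(2,0)$-form is holomorphic, hence invariant. It has an invariant primitive, whose $(1,0)$-component is again a primitive. So $\rho=0$.

Now declare $x$, $f=e_++e_-$ and $h=\bar e_+$ to be of type $(1,0)$. Then
$$
df=2x\bar h-xf,\qquad dh=\bar xh,
$$
so the new structure is integrable. The $(2,0)$-form $xf=d(e_+-e_-)$ is exact. It is not a linear combination of $dx$, $df$ and $dh$. By averaging, it has no primitive of type $(1,0)$. So $\rho\neq0$ by~\eqref{rhonu}.
\end{proof}

\section{Hirzebruch's problem for multiplicities of zigzags}

\begin{theorem}\label{span}
$I_n=N_n$ for all $n\geq3$.
\end{theorem}
\begin{proof}
We use induction on $n$, starting from Proposition~\ref{three}. Let $n\geq4$.

First, all admissible zigzags of length less than $2n-4$ lie in $I_n$. For $n\geq5$ this is Lemma~\ref{gener}(1). For $n=4$ use Example~\ref{star} with labels $(\theta_1,\theta_2)$, and compute modulo $I_4$ by Lemma~\ref{gener}(2). The relevant monomials are the products of one of $\theta_1,\theta_2,\theta_1\theta_2$ with one of $1,\bt_1,\bt_2,\bt_1\bt_2$. With two $\del$-edges we get $[K(\Gamma)]\equiv0$. With two $\db$-edges we get $[K(\Gamma)]\equiv-4S_1(1,2)$. By Theorem~\ref{flip}, all admissible zigzags of length two lie in $I_4$. With one edge of each kind we then get
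$$
0\equiv O_1(2,1)+2O_1(2,2)+O_1(2,3)\equiv2O_1(2,2),
$$
which settles length three.

Next apply Theorem~\ref{flip} and Proposition~\ref{long} for $s=2n-4,\ldots,2n-1$, in this order. In view of Lemma~\ref{gener}(3), the first two values give all admissible zigzags of lengths $2n-4$ and $2n-3$. The last two give $S_{n-1}(0,1)$ and $O_{n-1}(1,1)$.

Only $S_{n-1}(0,0)$ and $O_{n-1}(0,0)$ remain. Their coefficients in $[X]$ are fixed positive multiples of $\rho(X)$ and $\nu(X)$. By Proposition~\ref{edgeprop}, the element $[X_0]-[Y_0]$ gives the first of them, and then $[X_1]-[Y_1]$ gives the second.
\end{proof}

Theorem~\ref{span} reduces our problem to projective manifolds, for which the answer is known.

\begin{theorem}[Kotschick and Schreieder~\cite{KS}]\label{KSthm}
Let $n\geq3$.
\begin{itemize}
\item[(1)] The Hodge numbers of the $n$-dimensional products of copies of $\CP^1$, $\CP^2$ and $T$ span the space of all rational arrays with $h^{p,q}=h^{q,p}=h^{n-p,n-q}$.
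\item[(2)] Let $\lambda$ be a rational linear combination of Hodge and Chern numbers of smooth projective $n$-folds. If $\lambda$ is invariant under orientation-preserving diffeomorphisms, then it agrees on these manifolds with a combination of Betti and Pontryagin numbers. If it is invariant under all diffeomorphisms, then it agrees with a combination of Betti numbers.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main}
Let $n\geq3$. Let $\lambda$ be a rational linear combination of multiplicities of zigzags (including dots) and Chern numbers, regarded as a function on compact complex $n$-folds.
\begin{itemize}
\item[(1)] The function $\lambda$ is invariant under orientation-preserving diffeomorphisms if and only if it is a linear combination of Betti and Pontryagin numbers.
\item[(2)] The function $\lambda$ is invariant under all diffeomorphisms if and only if it is a linear combination of Betti numbers.
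\end{itemize}
The same statements hold for homeomorphisms in place of diffeomorphisms.
\end{theorem}
\begin{proof}
Betti numbers are homeomorphism invariants, and Pontryagin numbers are oriented homeomorphism invariants by Novikov's theorem~\cite{No}. So it suffices to prove the ``only if'' statements for diffeomorphisms.

On projective manifolds $\lambda$ is a combination of Hodge and Chern numbers. Betti numbers are combinations of multiplicities, and Pontryagin numbers are combinations of Chern numbers. Subtracting the combination given by Theorem~\ref{KSthm}(2), we may assume that $\lambda$ vanishes on projective $n$-folds. We must show that $\lambda(X)=0$ for every $n$-fold $X$.

By Theorem~\ref{span} there is a formal rational combination
$$
\xi=X-\sum_i c_i(X_i-X'_i),
$$
with $X_i$ and $X'_i$ related by orientation-preserving diffeomorphisms, in which all zigzags other than dots have multiplicity zero. We have $\lambda(\xi)=\lambda(X)$. The Hodge numbers of $\xi$ are the multiplicities of its dots, so they have the symmetries of Theorem~\ref{KSthm}(1).

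Products of projective spaces span the rational unitary bordism group. Subtracting a combination of them, we may assume that all Chern numbers of $\xi$ vanish. By the Riemann--Roch theorem,
$$
\chi_y(\xi)=\sum(-1)^qh^{p,q}(\xi)y^p=0.
$$
Let $\xi'$ be a combination of products of $\CP^1$, $\CP^2$ and $T$ with the same Hodge numbers as $\xi$. We have $\chi_y(T)=0$. The polynomials $(1-y)^{n-2j}(1-y+y^2)^j$ vanish to different orders at $y=1$, so they are linearly independent. Hence each product occurring in $\xi'$ has a factor $T$, and the Chern numbers of $\xi'$ vanish. Thus $\xi$ and $\xi'$ have the same multiplicities and Chern numbers, and $\lambda(\xi)=\lambda(\xi')=0$.
\end{proof}

\begin{coro}\label{BC}
For $n\geq3$, a rational linear combination of Bott--Chern and Aeppli numbers is a diffeomorphism invariant of compact complex $n$-folds if and only if it equals a multiple of the number of connected components.
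\end{coro}
\begin{proof}
Bott--Chern numbers count targets and dots, and Aeppli numbers count sources and dots. By Theorem~\ref{structure}(1) the combination can be written as $\sum\alpha_{p,q}h_{BC}^{p,q}$ with $\alpha_{p,q}=\alpha_{q,p}$. If it is invariant, then it equals $\sum\beta_jb_j$ with $\beta_j=\beta_{2n-j}$. By Theorems~\ref{span} and~\ref{KSthm}(1), this identity holds on $Z\oplus\tau Z$ for every dot or admissible zigzag $Z$.

Let $O_1(p,q)$ be admissible. Applying the identity to it and to its two subzigzags of length two, we get
$$
\alpha_{p+1,q}=\alpha_{p,q+1}=-\alpha_{n-p,n-q}=2\beta_{p+q+1}.
$$
For $1\leq p\leq q\leq n-1$ both $O_1(p,q)$ and $O_1(p,q-1)$ are admissible. The dot $(p,q)$ then gives
$$
2\beta_{p+q}=\alpha_{p,q}+\alpha_{n-p,n-q}=2\beta_{p+q}-2\beta_{p+q+1}.
$$
So $\beta_j=0$ for $3\leq j\leq 2n-1$, and by symmetry for $j=1,2$. The converse is clear.
\end{proof}

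\section{Discussion}

The bound $n\geq3$ in Theorem~\ref{main} is sharp. On a connected compact complex surface the multiplicity of $O_1(1,1)$ is $0$ or $1$, according to the parity of $b_1$, see~\cite{S1}. It is a topological invariant, but not a linear combination of Betti and Pontryagin numbers.

In every dimension, the multiplicity of $O_1(n-1,n-1)$ is congruent to $b_1$ modulo two. Our proof of Theorem~\ref{flip} uses division by integers, so it does not determine invariants of this kind.

\begin{prob}
Which integral combinations of multiplicities of zigzags are topological invariants modulo a given integer?
\end{prob}

The staircases of \S4 and \S5 are built from $1$-forms on curves, and the resulting manifolds have large fundamental groups. The moment-angle manifolds of~\cite{BL}, in contrast, are $2$-connected.

\begin{prob}
Does Theorem~\ref{main} remain true in the class of simply connected compact complex manifolds?
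\end{prob}

Finally, the two members of each pair in \S4 and \S5 are deformation equivalent. We do not claim this for all the pairs in \S6.

\begin{prob}
Is every deformation-invariant linear combination of multiplicities of zigzags a linear combination of Betti and Chern numbers?
\end{prob}

\end{document}
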